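\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}\newcommand{\fj}{\mathfrak j}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\Fp}{\mathbb F_p}\newcommand{\la}{\lambda}
\newcommand{\tw}{^{(1)}}\newcommand{\Db}{\mathrm D^b}
\newcommand{\RG}{\mathrm R\Gamma}\newcommand{\md}{\mathrm{mod}}
\newcommand{\Coh}{\mathrm{Coh}}\newcommand{\St}{\mathrm{St}}
\newcommand{\AS}{\mathrm{AS}}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\End}{End}

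\title[Singular localization and the Steinberg variety]
{Singular localization in prime characteristic via the Steinberg variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov, Mirkovi\'c and Rumynin described the derived category of
modules over a reductive Lie algebra in characteristic $p$, with an arbitrary
central character, by $\DD$-modules on a partial flag variety and by coherent
sheaves near a parabolic Springer fiber. We give a short proof of their
theorem, under the same hypotheses.

The basic step is a direct computation of the two adjunction maps, each by a
Koszul complex. It replaces the Calabi--Yau argument by the fact that the
Steinberg variety has no embedded components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{\bf Introduction}

This note gives a new proof of the singular localization theorem
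\cite[Theorem 1.5.1]{BMR2}, which is restated as Theorem \ref{main}. In the
first chapter we recall the algebras $\tD_\PP$, compute their cohomology and
split them near Springer fibers. The second chapter proves the equivalences.

More precisely, let $U$ be the enveloping algebra of a reductive Lie algebra
$\g$, and let $\tD=\tD_\PP$ be its localization to a partial flag variety
$\PP$. The Harish-Chandra center $Z=S(\h)^W$ of $U$ extends to a central
subalgebra $R=S(\h)^{W_P}$ of $\tD$. The main point is that, for a weight
$\la$ with stabilizer in $W_P$, a complex of $\tD$-modules at $\la$ can be
recovered from its derived global sections. In \cite{BMR1,BMR2} this is deduced
from the Calabi--Yau property and indecomposability of the derived category,
following \cite{BKR}. For singular $\la$ that argument requires a Frobenius
structure on $\tD$, which is built from the description of the Azumaya locus
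of $U$.

We look instead at the multiplication map
$$\tD(V')\otimes_U\tD(V)\longrightarrow\tD(V'\cap V)$$
for affine open sets $V,V'\subset\PP$. Its associated graded map is restriction
from the Steinberg variety to its diagonal component. The Steinberg variety is
a complete intersection, and no other component lies over the diagonal of
$\h/W_P\times\h/W_P$. So no nonzero element of the kernel is killed by the
diagonal ideal of $R\otimes_ZR$. But this ideal is zero near $(\la,\la)$,
because $R$ is unramified over $Z$ at $\la$. Hence the kernel is zero there
too, and the equivalence follows.

The other two parts of the proof are also shortened. The cohomology of $\tD$
is found for all $\PP$ at once by a dimension count. For the passage to
coherent sheaves we first shrink the parabolic. A line bundle twist then takes
the place of the \'etale covering and the extension theorem for Azumaya
algebras used in \cite[1.3]{BMR2}. We use no duality theory, no Frobenius
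splitting and no geometry of the nilpotent cone. Beyond the basic properties
of $\tD$ in \ref{algebras}, the Lie theory we quote is the four classical
facts in \ref{facts}.

\subsubsection{Earlier work}
The bimodule $\tD\otimes_U\tD$ is not new. In characteristic zero it is the
Weyl sheaf of Ben-Zvi and Nadler \cite{BN}, who treat it by descent as a
quantization of the Steinberg variety. Kaledin \cite{Ka} compares a kernel of
this kind with the diagonal for generic parameters. McGerty and Nevins
\cite{MN} derive localization from finiteness of global dimension, and
Bezrukavnikov and Riche \cite{BR} extend the results of \cite{BMR1,BMR2} to
Harish-Chandra bimodules. The dimension count for the Steinberg variety is
classical \cite{CG}. Computing $\RG(\tD)$ by a Koszul resolution is a
characteristic zero method, found for example in \cite{Mi}. The idea of
splitting $\tD$ by twisting to an unramified weight comes from
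\cite{BMR1,BMR2}. Lemma \ref{azumaya} is known \cite{BG,BMR2}; we prove it
directly, using a standard argument for the simplicity criterion of
\cite{Ru,FP}. The step for which we know no earlier source is the torsion
statement in Proposition \ref{key} and its use in \ref{diag}.

\subsubsection*{Notation}
The field $k$ is algebraically closed of characteristic $p>0$, and $X\tw$ is
the Frobenius twist of $X$. Filtrations are increasing, exhaustive and begin in
degree zero, and $\bar x$ is the symbol of $x$. We write $\md^{qc}$, $\md^c$
and $\md^{fg}$ for quasi-coherent, coherent and finitely generated modules. A
subscript $\la$ or $\chi$ on such a category selects the modules killed by a
power of the corresponding maximal ideal of a central subalgebra.

\section{\bf Differential operators on partial flag varieties}

This chapter fixes the setting and proves the two properties of $\tD_\PP$ that
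we need, Propositions \ref{sections} and \ref{split}.

\subsection{The setting}

\subsubsection{The group}\label{group}
Let $G$ be a connected reductive group over $k$. As in \cite{BMR2} we assume:
\begin{itemize}
\item[(A)] the derived group of $G$ is simply connected;
\item[(B)] $p$ is odd and good for $G$;
\item[(C)] $\g$ carries a non-degenerate invariant bilinear form.
\end{itemize}
Levi subgroups inherit these conditions \cite[6.5]{Ja1}. Fix a maximal torus
and a Borel subgroup $T\subset B$. Let $\h=\mathrm{Lie}\,T$, let $\fn$ be the
nilradical of $\fb$, and call the roots of $\g/\fb$ positive. Let $N$ be their
number and $\rho$ their half sum. Put $r=\dim\h$ and $d=\dim\g=2N+r$. With
$\Lambda=X^*(T)$ we have $\h^*=\Lambda\otimes k$, and we denote a character and
its image in $\h^*$ by the same letter.

The form identifies $\g^*$ with $\g$ and $\h^*$ with $\h$. We keep the symbol
$\h^*$ for the space of weights, where the Weyl group $W$ acts by
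$w\bullet\la=w(\la+\rho)-\rho$. On $\h$ and $\h\tw$ it acts linearly. Quotients
and stabilizers refer to these actions. The Artin--Schreier map
$\AS:\h^*\to\h\tw$ is $c\mapsto c^p-c$ in each coordinate of
$\Lambda\otimes k$. It is equivariant and \'etale of degree $p^r$.

Since $p$ is odd, $W$ acts faithfully on $\h$. Call $\xi\in\h$ {\em generic}
if $W_\xi=1$. No root vanishes on such $\xi$, so $[\g,\xi]+\h=\g$. In
particular the conjugates of generic elements are dense in $\g$.

\subsubsection{Standard facts}\label{facts}
Let $U=U(\g)$ and $Z=U^G$. We use the following, for $G$ and for its Levi
subgroups.
\begin{itemize}
\item[(F1)] \cite[\S9]{Ja1}, \cite[3.3--3.5]{BG}. There are the Harish-Chandra
and Chevalley isomorphisms $Z=\OO(\h^*/W)$ and
$\gr Z=\OO(\g)^G=\OO(\h/W)$. The center of $U$ is
$\OO(\g\tw\times_{\h\tw/W}\h^*/W)$, where $\OO(\g\tw)$ is generated by the
elements $x^p-x^{[p]}$, $x\in\g$.
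\item[(F2)] \cite{De}. The ring $\OO(\h/W)$ is polynomial, and $\OO(\h)$ is a
free graded module over it, with a basis in degrees $\ell(w)$, $w\in W$.
\item[(F3)] \cite[Lemma 3.2]{BG}. The centralizer in $G$ of $\xi\in\h$ is a
Levi subgroup. Its roots are those that vanish on $\xi$.
\item[(F4)] \cite[II.6.18]{Ja2}, \cite[Proposition 8.1]{To}. For a parabolic
subgroup $P$ one has $H^j(G/P,\Omega^i)=0$ if $i\neq j$, and
$\dim H^i(G/P,\Omega^i)$ is the number $b_i$ of Schubert cells of
dimension $i$.
\end{itemize}
The zero fiber of $\g\to\h/W$ is a cone that meets $\h$ only in $0$, so it has
codimension $r$. Hence $\OO(\g)$ is free over $\OO(\g)^G$, and $U$ is free
over $Z$.

\subsubsection{Stabilizers}\label{etale}
Let a finite group $H$ act on an affine variety $X$. The completed local ring
of $X/H$ at the image of $x$ is the ring of $H_x$-invariants in
$\widehat\OO_{X,x}$. Therefore $X/H'\to X/H$ is \'etale at $x$ if
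$H_x\subset H'\subset H$. Likewise an equivariant \'etale map $f$ induces a map
of quotients which is \'etale at $x$ if $H_x=H_{f(x)}$.

\subsection{The algebras $\tD_\PP$}

\subsubsection{Definition}\label{algebras}
Let $P=LJ\supset B$ be a parabolic subgroup, with unipotent radical $J$, Levi
factor $L\supset T$ and Weyl group $W_P$. Put $\PP=G/P$ and
$$\tD=\tD_\PP=(\pi_*\DD_{G/J})^L,\qquad R=U(\fl)^L=\OO(\h^*/W_P).$$
Here $\pi:G/J\to\PP$ is the projection and $\DD$ denotes crystalline
differential operators. For $P=G$ we get $\tD=U$. The classical counterpart of
$\tD$, written $\widetilde\g^*_\PP$ in \cite{BMR2}, is the smooth
$d$-dimensional variety
$$Y=Y_P=\{(x,\xi)\in\PP\times\g:\ \xi\in\fp_x\}.$$
It has a projective map $\mu:Y\to\g$, and a map $q:Y\to\h/W_P$ given by the
adjoint quotient of the Levi factor of $\fp_x$.

On a translate of the big cell, $\tD$ is the tensor product of a Weyl algebra
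and $U(\fl)$. Together with (F1) and (F2) for $L$, this gives the following
basic properties.
\begin{itemize}
\item[(i)] The actions of $G$ and $L$ give homomorphisms
$U\to\Gamma(\tD)\leftarrow R$. With the usual normalization they agree on
$Z\subset R$. The ring $R$ is central, and $\tD$ is flat over $R$.
\item[(ii)] The order filtration has $\gr\tD=\OO_Y$, and the homomorphisms in
(i) have associated graded maps $\mu^*$ and $q^*$.
\item[(iii)] $\tD$ is locally free of rank $p^d$ over $Y\tw$. Its center is
the sheaf of functions on $X_P=Y\tw\times_{\h\tw/W_P}\h^*/W_P$. The center of
$U$ maps into it by pull-back along the natural map $\varpi:X_P\to X_G$.
\item[(iv)] For a character $\eta$ of $L$, tensoring with the line bundle
$\OO_\eta$ is an $\OO_{Y\tw}$-linear autoequivalence of $\tD$-modules that
shifts the action of $R$ by $\eta$. Indeed, a local generator of $\OO_\eta$ is
an invertible $L$-semi-invariant function on an open part of $G/J$.
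Conjugation by it preserves $\tD$, fixes the center of $\DD_{G/J}$, and
translates $R$ by $\eta$.
\end{itemize}

By (F2) for $G$ and $L$, the ring $\gr R$ is free over $\gr Z$. The degrees of
a homogeneous basis have generating function
$\sum_Wt^{\ell(w)}/\sum_{W_P}t^{\ell(w)}=\sum b_it^i$. We lift such a basis to
a $Z$-basis $z_1,\dots,z_s$ of $R$, where $s=|W/W_P|$. In particular $\tD$ is
flat over $Z$.

\subsubsection{Central reductions}
Let $\la\in\h^*$ and $\nu=\AS(\la)$. We call $\la$ {\em $\PP$-regular} if
$W_\la\subset W_P$, and {\em $\PP$-unramified} if $(W_P)_\la=(W_P)_\nu$. We
call it {\em unramified} if $W_\la=W_\nu$.

Let $\m\subset R$ and $\m_Z\subset Z$ be the maximal ideals of $\la$. For
$n\geq1$ put
$$\DD^\la_{\PP,n}=\tD_\PP/\m^n\tD_\PP,\qquad U^\la_n=U/\m_Z^nU.$$
We drop $n$ when it equals $1$. For $\nu$ in $\h$ or in $\h\tw$, let
$Y_{P,n}\subset Y_P$, respectively $Y\tw_{P,n}\subset Y\tw_P$, be the subscheme
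defined by the $n$-th power of the maximal ideal of $W_P\nu$, pulled back by
$q$. An element $\chi\in\g\tw$ is {\em compatible} with $\la$ if
$(\chi,\la)\in X_G$. The {\em parabolic Springer fiber} $\PP\tw_{\chi,\nu}$ is
the fiber of $Y\tw_{P,1}$ over $\chi$. The symbol $\Coh_\chi$ stands for
coherent sheaves supported set-theoretically over $\chi$.

\subsubsection{\bf Proposition}\label{sections}
{\em $H^i(\PP,\tD)=0$ for $i>0$, and $U\otimes_ZR\to\Gamma(\PP,\tD)$ is an
isomorphism.}

\begin{proof}
By (C), the subbundle of $\g\otimes\OO_\PP$ with fibers $\fj_x$ is
$\Omega^1_\PP$. It generates the ideal of $Y$ in $\PP\times\g$. So
$\gr_m\tD$ has a Koszul resolution with $\Omega^i_\PP\otimes S^{m-i}\g$ in
degree $-i$. By (F4), its hypercohomology spectral sequence is concentrated in
total degree zero. Thus
$$H^{>0}(\gr_m\tD)=0,\qquad
\dim\Gamma(\gr_m\tD)=\sum_ib_i\dim S^{m-i}\g .$$
It follows that $H^{>0}(\tD)=0$ and $\gr\Gamma(\tD)=\OO(Y)$. It remains to show
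that the functions $q^*\bar z_j$ form a basis of $\OO(Y)$ over $\OO(\g)$.
Exactly $b_i$ of them have degree $i$. By the dimension formula it is therefore
enough to prove that they are linearly independent.

Suppose that $\sum\mu^*f_j\cdot q^*\bar z_j=0$. Take $g\in G$ and a generic
$\xi\in\h$. Evaluation at $(gwP,g\xi)$ gives
$\sum f_j(g\xi)\,\bar z_j(w^{-1}\xi)=0$ for all $w\in W/W_P$. The points
$W_Pw^{-1}\xi$ are $s$ distinct points in a fiber of $\h/W_P\to\h/W$. This
fiber has length $s$, so the matrix $(\bar z_j(w^{-1}\xi))$ is invertible.
Hence each $f_j$ vanishes on a dense subset of $\g$.
\end{proof}

\subsection{Splitting near parabolic Springer fibers}

We first treat unramified weights, and then weights with $W_\la=W_P$. Lemma
\ref{shrink} will reduce the general case to the latter.

\subsubsection{\bf Lemma}\label{azumaya}
{\em Let $\la$ be unramified. The completion of $U$ at any point
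$(\chi,\la)\in X_G$ is a matrix algebra over the completed center. For every
$P$, the map $\varpi^*U\to\tD_\PP$ is an isomorphism near the fiber of $X_P$
over $\la$.}

\begin{proof}
The scheme $X_P$ is integral, since $\tD$ is a sheaf of domains. It is finite
and flat of degree $p^r$ over $Y\tw$, and by \ref{etale} it is \'etale over
$Y\tw$ near the fiber over $\la$. So near that fiber $\tD$ is locally free over
$X_P$, of rank $p^{d-r}=p^{2N}$. This includes the case $\tD=U$.

It now suffices to show that each fiber $U^\la_\chi$ of $U$ is a matrix
algebra. Indeed, the first claim then follows by lifting idempotents. The
second follows because a homomorphism out of a matrix algebra into a nonzero
algebra is injective, and the ranks agree.

The set of $\chi$ for which $U^\la_\chi$ is not a matrix algebra is closed and
$G$-stable. Every $\chi$ compatible with $\la$ is conjugate into
$\nu+\fn\tw$, so its orbit closure contains $\nu$. We may therefore assume
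$\chi=\nu$. Then root vectors have zero $p$-th power in $U^\la_\chi$. Let $M$
be the baby Verma module over $U^\la_\chi$ with highest weight $\la$. It has
dimension $p^N$, so it is enough to prove that $M$ is simple.

Let $B'\supset T$ be a Borel subgroup, and let $\rho'$ be the half sum of its
roots. Call a vector {\em $B'$-primitive} if it has weight $\la+\rho-\rho'$ and
is killed by the nilradical of $\fb'$. Suppose that such a vector $v$ generates
$M$. Let $\alpha$ be a simple root of $B'$, with standard root vectors $E,F$
for $\pm\alpha$, and put $c=\langle\la+\rho,\check\alpha\rangle$. If
$c\in\Fp$, then $s_\alpha$ fixes $\nu$, hence $\la$, and so $c=0$. Therefore
$$E^{p-1}F^{p-1}v=\prod_{i=1}^{p-1}i(c-i)\cdot v\neq0 .$$
So $F^{p-1}v$ generates $M$, and it is $s_\alpha(B')$-primitive. Starting from
the highest weight vector and repeating this step, we reach a generator of $M$
that is killed by $\fn$. But $M$ is free of rank one over the restricted
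enveloping algebra of $\fn$. Hence $M^\fn$ is a line, and this line lies in
every nonzero submodule. So $M$ is simple.
\end{proof}

\subsubsection{\bf Proposition}\label{split}
{\em Suppose that $W_\la=W_P$ and that $\chi$ is compatible with $\la$. Then
there are equivalences
$\md^c_\chi(\DD^\la_{\PP,n})\cong\Coh_\chi(Y\tw_{P,n})$, compatible with the
inclusions as $n$ grows.}

\begin{proof}
Choose an $\Fp$-linear retraction $\tau:k\to\Fp$. The weight $\la+\rho$ is
orthogonal to the coroots of $L$, and so is
$(1\otimes\tau)(\la+\rho)\in\Lambda/p\Lambda$. By (A), the latter lifts to a
character $\eta$ of $L$: correct any lift by $p$-multiples of fundamental
weights. Put $\la'=\la-\eta$. Then $\AS(\la')=\nu$. Moreover $\la'+\rho$ lies
in $\Lambda\otimes\ker\tau$, a $W$-stable subgroup on which $\AS$ is injective.
So $\la'$ is unramified, and by \ref{algebras}(iv) we may replace $\la$ by
$\la'$.

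Now $\h^*/W_P\to\h\tw/W_P$ is \'etale at $\la'$. Hence the subscheme of $X_P$
cut out by the $n$-th power of the ideal of $\la'$ is $Y\tw_{P,n}$. By Lemma
\ref{azumaya}, on the formal neighborhood of $\PP\tw_{\chi,\nu}$ the algebra
$\tD$ is the pull-back of a matrix algebra, namely the completion of $U$ at
$(\chi,\la')$. Morita equivalence gives the claim for all $n$ at once.
\end{proof}

\subsubsection{\bf Lemma}\label{shrink}
{\em Let $B\subset Q\subset P$. Suppose that the centralizer of $\nu\in\h$ in
$L$ is the Levi factor $L_Q\supset T$ of $Q$. Then the natural map
$a:Y_Q\to Y_P$ induces isomorphisms $Y_{Q,n}\to Y_{P,n}$ over $\g$.}

\begin{proof}
Every point of $Y_{P,1}$ is $G$-conjugate to a point $(P,\xi)$ such that $\xi$
has semisimple part $\nu$. Since $\xi$ commutes with $\nu$, it lies in
$\fl_Q+\fj\subset\fq$. So $(Q,\xi)\in Y_{Q,1}$ is a preimage of $(P,\xi)$.
Suppose that $(gQ,\xi)\in Y_{Q,1}$ is another, with $g\in P$. Then $g^{-1}\nu$
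is $Q$-conjugate to $\nu$. The centralizer of $\nu$ in $P$ lies in
$L_QJ\subset Q$, so $g\in Q$. Thus $Y_{Q,n}\to Y_{P,n}$ is bijective.

The operator $\mathrm{ad}\,\xi$ is invertible on $\fp/\fq$, because its
semisimple part $\mathrm{ad}\,\nu$ is. So $[\fp,\xi]+\fq=\fp$, which means that
$a$ is \'etale at $(Q,\xi)$. By \ref{etale}, the map $\h/W_Q\to\h/W_P$ is
\'etale at $\nu$, so $Y_{Q,n}$ is an open subscheme of $a^{-1}(Y_{P,n})$.
Therefore $Y_{Q,n}\to Y_{P,n}$ is \'etale and bijective, hence an isomorphism.
\end{proof}

\section{\bf Localization}

We state the theorem and reduce it to its first part. That part is then deduced
from Proposition \ref{sections} and the geometry of the Steinberg variety.

\subsection{Equivalences}

\subsubsection{\bf Theorem}\label{main}
\cite[Theorem 1.5.1]{BMR2}
{\em Let $\la\in\h^*$ be $\PP$-regular, and put $\nu=\AS(\la)$.

{\rm(a)} The functor $\RG$ gives equivalences
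$$\Db[\md^c_\la(\tD_\PP)]\cong\Db[\md^{fg}_\la(U)],\qquad
\Db[\md^c(\DD^\la_\PP)]\cong\Db[\md^{fg}(U^\la)].$$

{\rm(b)} For $\chi$ compatible with $\la$, these restrict to equivalences
$$\Db[\md^c_{\la,\chi}(\tD_\PP)]\cong\Db[\md^{fg}_{\la,\chi}(U)],\qquad
\Db[\md^c_\chi(\DD^\la_\PP)]\cong\Db[\md^{fg}_\chi(U^\la)].$$

{\rm(c)} If $\la$ is also $\PP$-unramified, the two pairs of categories in
{\rm(b)} are equivalent, respectively, to}
$$\Db[\Coh_{\PP\tw_{\chi,\nu}}(Y_P\tw)]\qquad\text{\em and}\qquad
\Db[\Coh_{\PP\tw_{\chi,\nu}}(Y_P\tw\times_{\h\tw/W_P}\nu)].$$

Part (a) is proved in \ref{proof}.

\subsubsection{Parts (b) and (c) follow from (a)}
(b) Let $\m_\chi\subset\OO(\g\tw)$ be the ideal of $\chi$. Suppose that
$M\subset M'$ are coherent modules and that a power of $\m_\chi$ kills $M$. By
the Artin--Rees lemma, $M$ injects into $M'/\m_\chi^jM'$ for large $j$. By the
usual criterion, each category in (b) is therefore a full subcategory of the
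corresponding category in (a). It consists of the complexes whose cohomology is
killed by a power of $\m_\chi$, or equivalently of the objects on which a power
of $\m_\chi$ acts by zero. The equivalences in (a) are $\OO(\g\tw)$-linear, so
they match these subcategories.

(c) Nothing changes if $\la$ is replaced by a $W_P$-conjugate. By (F3) for
$L\tw$, we may thus assume that the centralizer of $\nu$ in $L\tw$ is $L_Q\tw$
for a parabolic subgroup $Q$ with $B\subset Q\subset P$. Put $\QQ=G/Q$. Then
$$W_\la=(W_P)_\la=(W_P)_\nu=W_Q .$$
Proposition \ref{split} for $Q$ and Lemma \ref{shrink} for $G\tw$ give
equivalences
$$\md^c_\chi(\DD^\la_{\QQ,n})\cong\Coh_\chi(Y\tw_{Q,n})
\cong\Coh_\chi(Y\tw_{P,n}),$$
compatible as $n$ grows. The weight $\la$ is $\QQ$-regular, so (b) applies to
$\QQ$ as well as to $\PP$. The union over $n$ now gives the first equivalence
in (c), and $n=1$ gives the second. \qed

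\subsubsection*{Remark}
If $W_\la=W_P$, as happens in (c) for every integral $\la$, then $Q=P$. The
equivalence is then tensoring with a splitting bundle followed by $\RG$, as in
\cite{BMR2}.

\subsection{The Steinberg variety}

Let $\St=Y\times_\g Y$ be the scheme-theoretic fiber product. It is cut out in
$Y\times Y$ by the $d$ functions $\mu^*x\otimes1-1\otimes\mu^*x$, where $x$
runs over a basis of $\g$. It contains the diagonal $Y$ as a closed subscheme,
and $\gr R\otimes\gr R$ acts on $\OO_\St$ through $q\times q$.

\subsubsection{\bf Lemma}\label{steinberg}
{\em {\rm(a)} $\St$ has pure dimension $d$. So it is a complete intersection in
$Y\times Y$, and it has no embedded components.

{\rm(b)} Let $f$ be a function on an open subscheme of $\St$. Suppose that $f$
restricts to zero on the diagonal and is killed by
$\bar z\otimes1-1\otimes\bar z$ for all $z\in R$. Then $f=0$.}

\begin{proof}
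(a) The $G$-orbits in $\PP\times\PP$ are those of the points $(P,wP)$, with
$w\in W_P\backslash W/W_P$. Over such an orbit, $\St$ is set-theoretically a
vector bundle $\St_w$ with fiber $\fp\cap w(\fp)$. This fiber has the same
dimension as the stabilizer $P\cap wPw^{-1}$. So $\St_w$ is irreducible of
dimension $d$.

(b) By (a), it suffices to show that $f$ is zero in the local ring at the
generic point of each $\St_w$. Take a generic $\xi\in\h$ and consider the point
$y_w=(P,wP,\xi)$ of $\St_w$.

If $w\notin W_P$, then $y_w$ has distinct images $W_P\xi$ and $W_Pw^{-1}\xi$ in
$\h/W_P$. So some $\bar z\otimes1-1\otimes\bar z$ is invertible at $y_w$, and
hence at the generic point of $\St_w$. Therefore $f$ is zero there.

If $w=1$, note that $\mu$ is \'etale at $(P,\xi)$, since $[\g,\xi]+\fp=\g$. So
$\St$ coincides with the diagonal, as a scheme, near $y_1$. Again $f$ is zero
at the generic point.
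\end{proof}

\subsubsection{\bf Proposition}\label{key}
{\em Let $V,V'\subset\PP$ be affine open subsets, and put
$$A=\tD(V),\qquad A'=\tD(V'),\qquad A''=\tD(V\cap V'),\qquad
K=A'\otimes_UA .$$
Let $I$ be the kernel of the multiplication $R\otimes_ZR\to R$. Then
$\Tor^U_i(A',A)=0$ for $i>0$. The multiplication map $K\to A''$ is surjective,
and no nonzero element of its kernel is killed by $I$.}

\medskip
Here $R\otimes_ZR$ acts on $K$ through the central actions of $R$ on $A'$ and
$A$.

\begin{proof}
The Tor groups are the homology of the Chevalley--Eilenberg complex
$A'\otimes\bigwedge^\bullet\g\otimes A$. Filter it by total order, with $\g$ in
degree one. The associated graded complex is the Koszul complex of the $d$
equations of $\St$ over $V'\times V$. By Lemma \ref{steinberg}(a) it is exact
in positive degrees. Hence the higher Tor groups vanish, and $\gr K$ is the
ring of functions on the affine scheme $\St|_{V'\times V}$.

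The map $K\to A''$ is filtered, and its associated graded map is restriction to
the diagonal. That map is surjective, so $K\to A''$ is surjective. Let $x$ be a
nonzero element of the kernel with $Ix=0$. Its symbol $\bar x\neq0$ restricts
to zero on the diagonal and is killed by every
$\bar z\otimes1-1\otimes\bar z$. This contradicts Lemma \ref{steinberg}(b).
\end{proof}

\subsubsection{Localizing at the diagonal}\label{diag}
Now let $\la$ be $\PP$-regular. By \ref{etale}, $R$ is \'etale over $Z$ at
$\la$. So the ideal $I$ is zero in the local ring at $(\la,\la)$. Choose
$e\in R\otimes_ZR$ with $eI=0$ and $e(\la,\la)\neq0$. If $x$ lies in the kernel
of $K\to A''$, then $ex$ lies in the kernel and is killed by $I$. So $ex=0$.
We conclude that
\begin{equation}\label{loc}
(R\otimes_ZR)[e^{-1}]=R[e^{-1}],\qquad K[e^{-1}]=A''[e^{-1}].
\end{equation}

\subsection{Proof of Theorem \ref{main}(a)}\label{proof}

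Fix $n$, and abbreviate $\DD_n=\DD^\la_{\PP,n}$ and $U_n=U^\la_n$. Since $R$ is
\'etale over $Z$ at $\la$, the ring $C=R/\m^n$ equals $Z/\m_Z^n$. Thus
$$\DD_n=\tD\otimes_RC,\qquad U_n=U\otimes_ZC .$$
We compute $\RG$ by the \v Cech complex of a finite affine cover of $\PP$. Its
left adjoint is $\LL=\DD_n\otimes^{\mathrm L}_{U_n}(-)$. We first show that
these are inverse equivalences between $\Db[\md^{qc}(\DD_n)]$ and
$\Db[\md(U_n)]$.

\subsubsection{A formula for $\LL$}
Let $M$ be a $U_n$-module, and keep the notation of \ref{key}. Both $U$ and
$A'$ are flat over $Z$, so $\Tor_i^U(A',M)=\Tor_i^{U_n}(A'\otimes_ZC,M)$. The
ring $R\otimes_ZR$ acts on this group, with the second factor acting through
$C$. By \eqref{loc} we have $(A'\otimes_ZC)[e^{-1}]=A'\otimes_RC=\DD_n(V')$.
Therefore
\begin{equation}\label{formula}
\Gamma(V',H^{-i}\LL M)=\Tor_i^U(A',M)[e^{-1}].
\end{equation}
This vanishes for $i>d$, so $\LL$ preserves bounded complexes.

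\subsubsection{The unit}
By Proposition \ref{sections}, the \v Cech complex of $\tD$ augmented by
$U\otimes_ZR$ is exact. It is a bounded complex of flat $R$-modules, so it
stays exact after tensoring with $C$. Hence $\RG(\DD_n)=U_n$. So the unit
$M\to\RG\LL M$ is an isomorphism for free modules $M$. By free resolutions, it
is an isomorphism for all bounded complexes.

\subsubsection{The counit}
By \v Cech resolutions, it suffices to treat a sheaf $\mathcal M$ that is the
direct image from an affine open set $V$ of the sheaf attached to a
$\DD_n(V)$-module $M$. Then $\RG\mathcal M=M$. Since $\Tor^U_{>0}(A',A)=0$, we
have $\Tor^U_i(A',M)=\Tor^A_i(K,M)$. So \eqref{formula} and \eqref{loc} give
$$\Gamma(V',H^{-i}\LL M)=\Tor_i^A(K,M)[e^{-1}]=\Tor_i^A(A'',M)[e^{-1}].$$
The functor $A''\otimes_A(-)$ is restriction from $V$ to $V\cap V'$, so it is
exact. Also $e$ acts invertibly on $\DD_n$-modules. So the last group is zero
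for $i>0$, and for $i=0$ it is $A''\otimes_AM=\mathcal M(V')$. This
identification sends $a'\otimes m$ to $a'\cdot m|_{V\cap V'}$, so it is the
counit. Thus $\LL\RG\mathcal M\to\mathcal M$ is an isomorphism.

\subsubsection{End of the proof}
The ring $U_n$ is Noetherian, so $\LL$ takes complexes with finitely generated
cohomology to complexes with coherent cohomology. Conversely, a coherent
$\DD_n$-module is coherent on $Y\tw$, which is projective over $\g\tw$. So its
cohomology groups are finitely generated over $U_n$. Hence the equivalence
matches the complexes with coherent cohomology and those with finitely
generated cohomology. Every module here is the union of its coherent
submodules, so these complexes form the bounded derived categories of $\md^c$
and $\md^{fg}$. For $n=1$ this is the second equivalence in (a).

For the first, let $n$ grow. The abelian categories for different $n$ form
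increasing chains, and the \v Cech functor commutes with the inclusions. A
bounded complex in the union of such a chain lies in one of its terms. So the
bounded derived category of the union is the direct limit of the bounded
derived categories. Thus $\RG$ is an equivalence for the unions, and it again
matches the complexes with coherent cohomology. These form
$\Db[\md^c_\la(\tD_\PP)]$ and $\Db[\md^{fg}_\la(U)]$. \qed

\begin{thebibliography}{BMR2}

\bibitem[BN]{BN} D. Ben-Zvi, D. Nadler, {\em Beilinson--Bernstein localization
over the Harish-Chandra center}, arXiv:1209.0188.

\bibitem[BMR1]{BMR1} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin,
{\em Localization of modules for a semisimple Lie algebra in prime
characteristic}, Ann. of Math. 167 (2008), 945--991.

\bibitem[BMR2]{BMR2} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin,
{\em Singular localization and intertwining functors for reductive Lie algebras
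in prime characteristic}, Nagoya Math. J. 184 (2006), 1--55;
arXiv:math/0602075.

\bibitem[BR]{BR} R. Bezrukavnikov, S. Riche, {\em On two modular geometric
realizations of an affine Hecke algebra}, arXiv:2402.08281.

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, {\em The McKay
correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14
(2001), 535--554.

\bibitem[BG]{BG} K. A. Brown, I. Gordon, {\em The ramification of centres: Lie
algebras in positive characteristic and quantised enveloping algebras}, Math.
Z. 238 (2001), 733--779; arXiv:math/9911234.

\bibitem[CG]{CG} N. Chriss, V. Ginzburg, {\em Representation theory and complex
geometry}, Birkh\"auser, 1997.

\bibitem[De]{De} M. Demazure, {\em Invariants sym\'etriques entiers des groupes
de Weyl et torsion}, Invent. Math. 21 (1973), 287--301.

\bibitem[FP]{FP} E. Friedlander, B. Parshall, {\em Modular representation
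theory of Lie algebras}, Amer. J. Math. 110 (1988), 1055--1093.

\bibitem[Ja1]{Ja1} J. C. Jantzen, {\em Representations of Lie algebras in prime
characteristic}, in: Representation theories and algebraic geometry, Kluwer,
1998, 185--235.

\bibitem[Ja2]{Ja2} J. C. Jantzen, {\em Representations of algebraic groups},
2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka} D. Kaledin, {\em Derived equivalences by quantization},
arXiv:math/0504584.

\bibitem[MN]{MN} K. McGerty, T. Nevins, {\em Derived equivalence for quantum
symplectic resolutions}, arXiv:1108.6267.

\bibitem[Mi]{Mi} D. Mili\v ci\'c, {\em Localization and representation theory
of reductive Lie groups}, lecture notes.

\bibitem[Ru]{Ru} A. N. Rudakov, {\em On representations of classical semisimple
Lie algebras of characteristic $p$}, Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970),
735--743.

\bibitem[To]{To} B. Totaro, {\em Hodge theory of classifying stacks}, Duke
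Math. J. 167 (2018), 1573--1621; numbering as in arXiv:1703.03545.

\end{thebibliography}

\end{document}
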